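\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ptot}{P_{\rm tot}}
\begin{document}

\begin{center}
\begin{Large}
The reach of a single opinion in the Sznajd Model:\\
exact results
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\textit{Damage Spreading} from one changed opinion in the two-dimensional \textit{Sznajd Model} has so far been studied by simulation. Here it is treated rigorously. On an $L\times L$ lattice the probability of reversing the consensus, integrated over the initial concentration $p$, is exactly $1/L^2$. At $p=1/2$ it lies between $1/L^2$ and $1/L$. The main result is a \textit{healing theorem}: averaged over $p$, the damage is alive at time $t$ with probability at most $2/L^2+C\log\log t/\log t$. On the infinite lattice, for almost every $p$, every finite change of the initial opinions therefore disappears completely. We also derive an exact law for the shift of the \textit{consensus time} and limits on possible \textit{scaling laws}. Finally, a change towards the consensus opinion can never produce the opposite consensus, contrary to a reported observation.
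\end{abstract}

\section{Introduction}
What if one member of a jury had entered the room with the opposite opinion? Would the verdict have been different, or only the time needed to reach it? For how long could a difference be noticed at all? In a model such questions can be answered, because the same history can be run twice.

For the Sznajd Model \cite{sznajd,sso} this was done with shocks that hit many agents in \cite{bern,roehner}, and with a shock that hits one agent by Klietsch \cite{klietsch}; see also the review \cite{fs}. The simulations of \cite{klietsch} indicate that one person rarely changes the consensus, that the effect is limited in time and space, and that the consensus time is shifted. We know of no proof of any of these statements on the square lattice. This paper proves quantitative versions of all three and disproves one further finding of \cite{klietsch}.

The closest rigorous work is that of Damron and Sen \cite{ds} on zero-temperature Glauber dynamics on the 3-regular tree. They introduced the \textit{median process}, and used it to show that, for almost every $p$, flipping one initial spin affects only finitely many sites. We borrow this process, its link with the damage, and the passage to almost every $p$. Amir, Baldasso and Beilin \cite{abb} studied the median process on other graphs and proved that it freezes for ordinary majority dynamics on $\mathbb{Z}^2$. In these two settings the pattern freezes locally, and the damage can freeze with it. In the Sznajd Model one agreeing pair can overrun any region, so a different argument is needed. The new ingredient is a geometric estimate (Lemma \ref{geo}). It shows that in \textit{every} configuration the damages of almost all agents can be repaired at a small average cost. This gives complete healing, with a rate that is uniform in the lattice size. Other known ideas are credited where they are used.

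\section{The Sznajd Model and its basic properties}
There are $N=L^2$ agents on a square lattice with periodic boundaries, with opinions $\sigma_z=\pm1$. We take $L\ge5$ odd, as are the prime side lengths of \cite{klietsch}. Distances are Manhattan distances, and $B(z,r)$ is the set of sites within distance $r$ of $z$. A pair of nearest neighbours is called a \textit{bond}. A \textit{Sznajd process} on a bond follows this rule:

\medskip\noindent
\textbf{If the two agents of the bond agree, the six agents adjacent to the bond adopt their opinion. If they disagree, nothing happens.}
\medskip

Each of the $2N$ bonds carries an independent Poisson clock of rate $1/2$, and a process is performed whenever it rings. The bonds are thus chosen uniformly at random, with on average $L^2$ processes per timestep. Initially the opinions are independent and equal to $+1$ with probability $p$. We write $\Prob_p$ and $\E_p$ for probability and mean. The letters $c,C$ denote positive absolute constants.

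Since $L$ is odd, every configuration has an agreeing bond. Processes along a spanning tree grown from this bond lead to consensus. Hence consensus is reached almost surely, in finite mean time, from all $2^N$ initial configurations.

Everything below starts from a rewriting of the rule. A process on the bond $\{a,b\}$ acts on each of the six neighbours $z$ by
\begin{equation}\label{med}
\sigma_z\ \longleftarrow\ {\rm median}(\sigma_a,\sigma_b,\sigma_z).
\end{equation}
Indeed, the median is $\sigma_a$ if $\sigma_a=\sigma_b$, and it is $\sigma_z$ otherwise. The median is odd, and it is non-decreasing in each argument. Induction over the processes gives:

\begin{lemma}\label{mono}
Let two lattices use the same clocks. If $\sigma(0)\le\sigma'(0)$ at every site, then $\sigma(t)\le\sigma'(t)$ for all $t$. If $\sigma'(0)=-\sigma(0)$, then $\sigma'(t)=-\sigma(t)$ for all $t$.
\end{lemma}

\section{Damage Spreading in the Sznajd Model and the label process}
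Fix an agent $x$. The lattice and its replica use the same clocks and differ initially only at $x$. Call them $\sigma^+$ and $\sigma^-$, according to the initial opinion of $x$. Let $A_t$ be the set of sites where they differ at time $t$, and let $D_t=|A_t|$ be the \textit{damage}. Let $R_t$ be the largest distance from $x$ at which damage has appeared up to time $t$. In the end either $D_t=0$ (\textit{extinction}) or $D_t=N$ (\textit{total damage}). The probability of total damage is $\Ptot(p)$.

We first record the usual bound on the speed of propagation.

\begin{lemma}\label{speed}
For every $p$ and every positive integer $n\ge90t$ we have $\Prob_p(R_t\ge2n)\le e^{-n}$.
\end{lemma}

\begin{proof}
A site can become damaged only in a process on an adjacent bond that has a damaged end. Trace this back to $x$; each step covers a distance of at most 2. So $R_t\ge2n$ requires processes at increasing times in $[0,t]$ on bonds $e_1,\dots,e_n$, where $x\in e_1$ and $e_{i+1}$ contains a neighbour of $e_i$. There are at most $24^n$ such sequences of bonds. The mean number of such chains of processes is therefore at most $24^n(t/2)^n/n!\le(12et/n)^n\le e^{-n}$.
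\end{proof}

The same count, applied backwards in time, shows that an opinion at time $t$ depends almost surely on finitely many clocks and initial opinions. This defines the model on the infinite lattice, written $L=\infty$. It also shows that the law of the damage up to a fixed time converges, as $L\to\infty$, to its law on the infinite lattice.

Formula (\ref{med}) makes sense for real numbers too. Following \cite{ds}, give each agent $z$ an independent \textit{label} $U_z$, uniform in $[0,1]$, and let the labels evolve by (\ref{med}). Write $V_z(t)$ for the label at $z$ at time $t$. No new label is ever created. The sites that carry a given label form its \textit{domain}.

Taking a median commutes with comparison to a threshold. So for every $u$, the sites with $V_z(t)\le u$ are the $+1$ sites of a Sznajd Model, and the same holds for the sites with $V_z(t)<u$. For $u=U_x$ these two models differ initially only at $x$. They are a pair $\sigma^+,\sigma^-$ as above, and
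\begin{equation}\label{dom}
A_t=\{z:\ V_z(t)=U_x\}.
\end{equation}
Given $U_x=p$, this pair has the law $\Prob_p$. One run of the label process thus contains $N$ damage experiments, one for each agent, and \textit{their damaged sets partition the lattice}.

Let $G\ge0$ be a translation-invariant quantity computed from the histories of $\sigma^+$ and $\sigma^-$. Let $G_x$ be its value in the experiment belonging to the label $U_x$, and put $\Sigma(G)=\E\sum_xG_x$. The next lemma is a version of Owen's relation between voting power and random orderings \cite{owen}.

\begin{lemma}\label{transfer}
Let $b_m(p)=\binom{N-1}{m}p^m(1-p)^{N-1-m}$. Then
\[
\int_0^1\E_pG\,dp=\frac{\Sigma(G)}{L^2},\qquad
\E_pG\le\Sigma(G)\max_mb_m(p),\qquad
\E_{1/2}G\le\frac{\Sigma(G)}{L}.
\]
\end{lemma}

\begin{proof}
Let $g_m$ be the mean of $G$ given that exactly $m$ of the other agents start with $+1$. Then $\E_pG=\sum_{m=0}^{N-1}g_mb_m(p)$. The number of labels below $U_x$ is uniform on $\{0,\dots,N-1\}$, and given this number their positions form a uniformly random set. Hence $\E G_x=N^{-1}\sum_mg_m$, and $\Sigma(G)=\sum_mg_m$. The first two claims follow, because $\int_0^1b_m(p)\,dp=1/N$.

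For the third write $N-1=2j$. Then
\[
\max_mb_m(1/2)=\binom{2j}{j}4^{-j}\le(2j+1)^{-1/2}=1/L .
\]
The inequality follows by induction on $j$ from $(2j+1)(2j+3)\le(2j+2)^2$.
\end{proof}

\begin{theorem}\label{total}
For every $L$,
\[
\int_0^1\Ptot(p)\,dp=\frac1{L^2},\qquad\qquad
\frac1{L^2}\le\Ptot(1/2)\le\frac1L .
\]
At $p=1/2$, reversing the opinions of $k$ prescribed agents changes the consensus with probability at most $k/L$. The probability of the consensus $+1$ at concentration $p$ equals $L^2\int_0^p\Ptot(u)\,du$.
\end{theorem}

\begin{proof}
All level sets of the labels reach consensus, so in the end one label covers the lattice. By (\ref{dom}), exactly one of the $N$ experiments ends in total damage. Lemma \ref{transfer} with $\Sigma(G)=1$ gives the integral and the upper bound.

Now let $p=1/2$, and reverse all initial opinions one after another, keeping the clocks. By Lemma \ref{mono} the consensus is reversed at the end, so at least one of the $N$ steps changes it. Every intermediate configuration is uniformly distributed, so each step does this with probability $\Ptot(1/2)$. Hence $N\Ptot(1/2)\ge1$. Stopping after $k$ steps gives the bound $k\Ptot(1/2)\le k/L$.

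Finally, the winning label has the probability density $N\Ptot(u)$. The consensus at concentration $p$ is $+1$ exactly when this label is at most $p$.
\end{proof}

Once Lemma \ref{mono} is known, the two inequalities are the standard bounds for the influences of a monotone voting rule \cite[Ch.~2]{odonnell}. For any fixed $p\in(0,1)$, Lemma \ref{transfer} and Stirling's formula give
\[
\Ptot(p)\le\frac{1+o(1)}{L\sqrt{2\pi p(1-p)}} .
\]
The theorem also shows that the curve $\Ptot(p)$ measured in \cite{klietsch} has area exactly $1/L^2$. Up to the factor $L^2$ it is the slope of the transition curve measured in \cite{sso}.

\section{The influence of one opinion in time and space}
\paragraph{Lifetime and range.}
Theorem \ref{total} says that extinction is the rule. It does not say whether the damage heals by itself or only when the whole lattice reaches consensus. The main result decides this for almost every $p$.

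\begin{theorem}\label{heal}
For every $L$, including $L=\infty$, and all $t\ge3$,
\begin{equation}\label{main}
\int_0^1\Prob_p(D_t>0)\,dp\ \le\ \frac{2}{L^2}+C\,\frac{\log\log t}{\log t}.
\end{equation}
The same bound holds for the probability, integrated over $p$, that the damage ever reaches distance $t$.

On the infinite lattice, for Lebesgue-almost every $p$, the following holds with probability one. Every change of finitely many initial opinions affects only finitely many agents, and after a finite time the two lattices are identical.
\end{theorem}

By (\ref{dom}), the left side of (\ref{main}) is the mean fraction of labels that are still present at time $t$. We must therefore show that labels keep disappearing.

Fix a configuration of labels on a finite lattice, and a label $\ell$ that occurs in it. A bond is \textit{clean for $\ell$} if its two labels are both larger than $\ell$ or both smaller than $\ell$. In the damage experiment of $\ell$, this is an undamaged agreeing pair. A set $W$ of sites is a \textit{repair set for $\ell$} if it contains the domain of $\ell$, and each of its connected components contains a bond that is clean for $\ell$.

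Clean bonds can be far away, for instance where the opinions form a checkerboard. The next lemma shows that this cannot happen to many labels at once.

\begin{lemma}\label{geo}
In every configuration, all labels present, with at most two exceptions, have repair sets $W_\ell$ such that $\sum_\ell|W_\ell|\le6N$.
\end{lemma}

\begin{proof}
We start with an observation.

\smallskip\noindent
$(*)$ \textit{If $B$ is a connected set of at least two sites, then at most two of the labels present in $B$ have no clean bond inside $B$.}
\smallskip

Suppose $\ell_1<\ell_2<\ell_3$ were three such labels. Take a site of $B$ with label $\ell_2$, and a neighbour of it in $B$ with label $\ell'$. If $\ell'\ge\ell_2$, their bond is clean for $\ell_1$. If $\ell'\le\ell_2$, it is clean for $\ell_3$. This contradiction proves $(*)$.

Apply $(*)$ to the whole lattice. At most two labels have no clean bond at all. These are the exceptions, and we call the other labels \textit{regular}.

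Number the sites in any order. For a site $z$ with a regular label $\ell$, let $\rho(z)$ be the least integer $r\ge1$ such that $B(z,r)$ contains either a bond clean for $\ell$ or an earlier site with label $\ell$. The diameter of the lattice is $L-1$, so $\rho(z)\le L-1$. Join $z$ to such a bond or site by a shortest path. Let $Q(z)$ consist of the sites of this path and, in the first case, both ends of the bond. Then $Q(z)$ is connected and $|Q(z)|\le\rho(z)+2$.

Let $W_\ell$ be the union of the $Q(z)$ over the domain of $\ell$. Each $Q(z)$ contains a clean bond or an earlier site of the domain. By induction along the numbering, every component of $W_\ell$ contains a clean bond. So $W_\ell$ is a repair set.

It remains to bound $\sum_z\rho(z)$. Let $M_s$ be the number of sites with a regular label and $\rho(z)>2s$. Then $M_0\le N$, and $M_s=0$ for $2s\ge L-1$.

Let $1\le s<(L-1)/2$ and consider any ball $B=B(v,s)$. If $z\in B$ and $\rho(z)>2s$, then $B\subset B(z,2s)$. Hence $B$ contains no earlier site with the label of $z$, and no bond clean for that label. All such sites $z$ in $B$ therefore have different labels, and by $(*)$ there are at most two of them. There are $N$ balls of radius $s$, and each site lies in $2s^2+2s+1$ of them. Thus
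\[
M_s\le\frac{2N}{2s^2+2s+1}\le\frac{N}{s(s+1)} .
\]
Since $\rho(z)$ is at most twice the number of integers $s\ge0$ with $2s<\rho(z)$,
\[
\sum_z\rho(z)\le2\sum_{s\ge0}M_s\le2N+2N\sum_{s\ge1}\frac1{s(s+1)}=4N .
\]
Therefore $\sum_\ell|W_\ell|\le\sum_z(\rho(z)+2)\le6N$.
\end{proof}

\begin{lemma}\label{kill}
If $\ell$ has a repair set with $w$ sites, then $\ell$ disappears during the next timestep with probability at least $\varphi(w)=(2e^8w)^{-w}$.
\end{lemma}

\begin{proof}
In each component of the repair set $W$, choose a spanning tree that contains a clean bond. List the bonds of these trees so that each tree begins with its clean bond, and each later bond shares a site with an earlier bond of the same tree. The list has $m<w$ entries.

Call a bond \textit{near} if it has an end in $W$ or adjacent to $W$. There are at most $16w$ near bonds. Consider the event that, during the next timestep, the listed bonds ring exactly once each, in the listed order, and no other near bond rings. Its probability is at least
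\[
e^{-8w}\,\frac{2^{-m}}{m!}\ \ge\ \varphi(w).
\]
We show that $\ell$ disappears on this event.

A bond that is not near changes no label in $W$. Different components of $W$ are not adjacent, so a listed bond changes no label in another component. Each component therefore evolves only through its own listed bonds.

Take a component whose clean bond has both labels above $\ell$; the other case is symmetric. A process on a bond with both labels above $\ell$ leaves all eight sites involved with labels above $\ell$. Each later bond of the tree lies among the eight sites of an earlier one. By induction, every listed bond of the component has both labels above $\ell$ when it rings, and a site of the component that has risen above $\ell$ stays there. Every site of the component lies on a listed bond. At the end, none of them carries $\ell$.

A new site can receive $\ell$ only from a bond with an end that carries $\ell$. The listed bonds have no such end when they ring, and the other ringing bonds have no end in $W$. So $\ell$ never leaves $W$.
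\end{proof}

\begin{proof}[Proof of Theorem \ref{heal}]
Let $L$ be finite, and let $K_t$ be the number of labels present at time $t$. This number never increases, and $K_0=N$. By Lemma \ref{transfer}, the left side of (\ref{main}) is $\E K_t/N$.

Fix $\varepsilon\in(0,1)$ and suppose that $K_s\ge\varepsilon N+2$. By Lemma \ref{geo}, at least $\varepsilon N$ labels have repair sets, and at most $\varepsilon N/2$ of these sets have more than $12/\varepsilon$ sites. The function $\varphi$ is decreasing for $w\ge1$. Lemma \ref{kill} and the Markov property thus give
\[
\E(K_s-K_{s+1})\ \ge\ \frac{\varepsilon N}{2}\,\varphi(12/\varepsilon)\,\Prob(K_s\ge\varepsilon N+2).
\]
No independence between different labels is needed here, since only a mean is computed.

Sum over $s=0,\dots,n-1$. The left sides add up to at most $N$, and each probability on the right is at least $\Prob(K_n\ge\varepsilon N+2)$. Hence
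\[
\frac{\E K_n}{N}\ \le\ \varepsilon+\frac2N+\Prob(K_n\ge\varepsilon N+2)
\ \le\ \varepsilon+\frac2N+\frac{2}{n\,\varepsilon\,\varphi(12/\varepsilon)} .
\]
For large $n$ take $\varepsilon=24\log\log n/\log n$. Then $\varphi(12/\varepsilon)=n^{-1/2+o(1)}$, so the last term is $n^{-1/2+o(1)}$, independently of $L$. With $n=\lfloor t\rfloor$ this proves (\ref{main}) for large $t$. Bounded $t$ are covered by enlarging $C$. The case $L=\infty$ follows by letting $L\to\infty$ at fixed $t$ and using bounded convergence.

If the damage ever reaches distance $r$, then for $s=\lfloor r/2\rfloor/90$ either $D_s>0$ or $R_s\ge r$. The bound on the range follows from (\ref{main}) and Lemma \ref{speed}, after enlarging $C$ again.

On the infinite lattice, $\Prob_p(D_t>0)$ decreases in $t$ and its integral over $p$ tends to zero. So for almost every $p\in(0,1)$, the damage from one agent dies out almost surely. Fix such a $p$. Reversing a prescribed finite set of opinions gives a law that is absolutely continuous with respect to the initial law. We may therefore reverse these opinions one at a time, and each step heals almost surely in finite time. There are only countably many finite sets, so this holds for all of them at once. By Lemma \ref{speed}, only finitely many agents are reached in a finite time.
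\end{proof}

\paragraph{Consensus times.}
Let $T^+$ and $T^-$ be the consensus times of the two lattices. Let $T^*$ be the time at which a single label covers the lattice.

\begin{theorem}\label{times}
For every finite $L$ and every $t>0$,
\[
\int_0^1\E_p|T^+-T^-|\,dp=\frac{2\,\E T^*}{L^2},\qquad
\E_{1/2}\bigl|\min(T^+,t)-\min(T^-,t)\bigr|\le\frac{2t}{L}.
\]
\end{theorem}

\begin{proof}
Let $T_m$ be the consensus time of the lattice in which the agents with the $m$ smallest initial labels start with $+1$. Then $T_0=T_N=0$ and $\max_mT_m=T^*$. The experiment of the $m$-th smallest label compares $T_{m-1}$ with $T_m$.

Let $k$ be the rank of the winning label. The lattices with $m<k$ end in $-1$, and the others end in $+1$. By Lemma \ref{mono},
\[
T_0\le T_1\le\dots\le T_{k-1},\qquad T_k\ge T_{k+1}\ge\dots\ge T_N .
\]
Hence $\sum_m|T_m-T_{m-1}|=2T^*$. If all times are cut off at $t$, the sum becomes $2\min(T^*,t)\le2t$. Now apply Lemma \ref{transfer}.
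\end{proof}

The shifts seen in \cite{klietsch} grow with $L$, but they are small compared with the duration of the process. By Markov's inequality, at $p=1/2$ the probability that both lattices finish before time $t$ and more than $\delta t$ apart is at most $2/(\delta L)$.

\paragraph{Scaling laws.}
Next consider the size and shape of the damage. At $p=1/2$ write $q(y-x,t)=\Prob_{1/2}(y\in A_t)$.

\begin{theorem}\label{profile}
For every finite $L$ and all $t$ we have $\int_0^1\E_pD_t\,dp=1$. At $p=1/2$,
\begin{equation}\label{corr}
q(y-x,t)=\E_{1/2}[\sigma_x(0)\sigma_y(t)],\qquad \sum_z q(z,t)^2\le1,
\end{equation}
and
\begin{equation}\label{size}
1\le\E_{1/2}D_t\le\min\{L,\ C(1+t)\},\qquad \Prob_{1/2}(D_t>0)\ge\frac{c}{(1+t)^2}.
\end{equation}
\end{theorem}

\begin{proof}
The domains partition the lattice, so $\Sigma(D_t)=N$. Lemma \ref{transfer} gives the integral and the bound $\E_{1/2}D_t\le L$.

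By Lemma \ref{mono}, the indicator of $y\in A_t$ equals $(\sigma^+_y(t)-\sigma^-_y(t))/2$. Its mean is the correlation in (\ref{corr}). The variables $\sigma_x(0)$ are orthonormal and $\sigma_y(t)$ has norm one, so Bessel's inequality gives $\sum_xq(y-x,t)^2\le1$.

Reversing all initial opinions one after another reverses $\sigma_y(t)$. As in the proof of Theorem \ref{total}, this gives $\E_{1/2}D_t=\sum_xq(y-x,t)\ge1$.

Put $r=\lceil180t\rceil+r_0$ and $v=2r^2+2r+1$. By Lemma \ref{speed}, the mean number of damaged sites outside $B(x,r)$ is at most $\sum_{j>r}4je^{-\lfloor j/2\rfloor}$. This is below $1/2$ if the constant $r_0$ is large. The ball itself has at most $v$ sites. The Cauchy--Schwarz inequality and (\ref{corr}) give $\E_{1/2}D_t\le\sqrt v+1/2$. Also $1\le\E_{1/2}D_t\le v\,\Prob_{1/2}(D_t>0)+1/2$. This proves the remaining bounds.
\end{proof}

The identity in (\ref{corr}) parallels the relations between damage and correlations found for the Ising model in \cite{coniglio}. The inequality is a lattice form of the bound of Fisher and Huse on correlations with the initial state \cite{fh,yrd}. The theorem has three consequences at $p=1/2$.

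First, suppose that $t^\gamma q(z,t)$ approaches a non-zero continuous function of $z/\sqrt t$, locally uniformly. Then $\sum_zq(z,t)^2$ is at least of order $t^{1-2\gamma}$, so $\gamma\ge1/2$. The spatial scaling law of \cite{klietsch}, read as a probability per site, has $\gamma=1/2$. It is the slowest decay the model could possibly have with a diffusive profile.

Second, a growth $\E_{1/2}D_t\propto t^a$ can last up to times of order $L^2$ only if $a\le1/2$.

Third, the last bound in (\ref{size}) is uniform in $L$ and passes to the infinite lattice. The survival probability there cannot decay exponentially.

\paragraph{The direction of the change.}
One question remains. Can an agent who is converted to the eventual consensus opinion cause the opposite consensus? It is reported in \cite{klietsch} that this happens. Under the stated rule it is impossible.

\begin{theorem}\label{dir}
Let both lattices use the same sequence of bonds. Changing an initial opinion to the consensus opinion of the original lattice never reverses that consensus and never delays it. Changing an initial opinion away from it either causes total damage, or leads to the same consensus no earlier than before.
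\end{theorem}

\begin{proof}
By symmetry, let the original lattice end in $+1$. In the first case the replica lies above it at all times, by Lemma \ref{mono}. So the replica is unanimously $+1$ as soon as the original is. In the second case the replica lies below the original, and cannot be unanimously $+1$ before the original is.
\end{proof}

The proof uses neither the boundary conditions nor the randomness of the sequence. The reported reversal must therefore come from some departure from the stated procedure, which we cannot identify from the text.

\subsection{Conclusion}
In the two-dimensional Sznajd Model at $p=1/2$, one person reverses the consensus with probability at most $1/L$, and only in favour of the newly adopted opinion. Averaged over $p$, this probability is exactly $1/L^2$ and the mean damage is exactly one site at all times. For almost every $p$, every finite shock to the initial state of the infinite lattice heals completely.

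Three problems are not solved here. The decay exponent of $\Ptot(1/2)$, if it exists, is only confined to the interval $[1,2]$. Theorem \ref{heal} does not decide whether the damage heals on the \textit{infinite} lattice at the particular value $p=1/2$; on finite lattices Theorem \ref{total} gives extinction there with probability at least $1-1/L$. Finally, the rate in (\ref{main}) is probably far from optimal, and the numerical exponents of \cite{klietsch} for lifetimes and consensus times are not derived.

\begin{thebibliography}{99}
\bibitem{sznajd} K. Sznajd-Weron, J. Sznajd, \textit{Int. J. Mod. Phys. C 11, 1157 (2000)}.
\bibitem{sso} D. Stauffer, A. O. Sousa, S. Moss de Oliveira, \textit{Int. J. Mod. Phys. C 11, 1239 (2000)}.
\bibitem{bern} A. T. Bernardes, U. M. S. Costa, A. D. Araujo, D. Stauffer, \textit{Int. J. Mod. Phys. C 12, 159 (2001)}.
\bibitem{roehner} B. M. Roehner, D. Sornette, J. V. Andersen, \textit{Int. J. Mod. Phys. C 15, 809 (2004)}.
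\bibitem{klietsch} N. Klietsch, The influence of an individual opinion in the Sznajd Model, \textit{arXiv:cond-mat/0411045}.
\bibitem{fs} S. Fortunato, D. Stauffer, Computer simulations of opinions and their reactions to extreme events, \textit{arXiv:cond-mat/0501730}.
\bibitem{ds} M. Damron, A. Sen, Zero-temperature Glauber dynamics on the 3-regular tree and the median process, \textit{arXiv:1904.11625}.
\bibitem{abb} G. Amir, R. Baldasso, N. Beilin, Majority dynamics and the median process: connections, convergence and some new conjectures, \textit{arXiv:1911.08613}.
\bibitem{owen} G. Owen, Multilinear extensions of games, \textit{Management Science 18, P64 (1972)}.
\bibitem{odonnell} R. O'Donnell, \textit{Analysis of Boolean Functions}, Cambridge University Press (2014).
\bibitem{coniglio} A. Coniglio, L. de Arcangelis, H. J. Herrmann, N. Jan, \textit{Europhys. Lett. 8, 315 (1989)}.
\bibitem{fh} D. S. Fisher, D. A. Huse, \textit{Phys. Rev. B 38, 373 (1988)}.
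\bibitem{yrd} C. Yeung, M. Rao, R. C. Desai, Bounds on the decay of the auto-correlation in phase ordering dynamics, \textit{arXiv:cond-mat/9409108}.
\end{thebibliography}
\end{document}
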